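\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\def\A{\mathbb A}
\def\C{\mathbb C}
\def\P{\mathbb P}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\O{{\cal O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\cone}{cone}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\rem{\refstepcounter{theorem}\paragraph{Remark \thetheorem}}
\def\example{\refstepcounter{theorem}\paragraph{Example \thetheorem}}
\def\proof{\paragraph{Proof}}
\def\qed{\hfill$\square$\medskip}
\def\head#1{\bigskip\centerline{\bf #1}\nopagebreak\medskip}

\begin{document}

\title{Cones and Contractions of Fano Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
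\maketitle

\tableofcontents

\section{Introduction}

A {\bf Fano manifold} is a smooth projective variety $X$ whose
anticanonical class $-K_X$ is ample. (All varieties are over $\C$, and line
bundles are mostly written additively.) Its Picard group is a lattice. In the
real vector space spanned by this lattice, the effective divisors generate the
{\bf effective cone} $\Eff(X)$, and the linear systems without fixed component
generate the {\bf movable cone} $\Mov(X)$. Given a lattice $\Lambda$, we call a
cone in $\Lambda\otimes\R$ {\bf admissible} if it is rational polyhedral, has
non-empty interior, and contains no line. By a theorem of Birkar, Cascini, Hacon
and McKernan [B-C-H-M], the Cox ring of a Fano manifold is finitely generated.
Hence $\Eff(X)$ is admissible, and it is divided into finitely many
{\bf Mori chambers}, which record the birational contractions of $X$
(see [H-K]).

In the relative setting, a {\bf contraction} is a projective morphism
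$f:X\to Z$ of normal varieties with $f_*\O_X=\O_Z$, and $Z$ is its {\bf base}.
It is a {\bf Fano-Mori contraction} if $-K_X$ is $f$-ample. When $X$ is smooth,
the base of such a contraction has singularities of klt type (see [F], [A]).
By a {\bf toric singularity} we mean the germ of a normal affine toric variety
at a torus-fixed point. Every quotient of $\C^n$ by a finite abelian linear group
is an example.

These general theorems give necessary conditions on the cones and on the
singularities. We take up three questions in the converse direction.

{\bf (1) } Which singularities of klt type occur on the base of a Fano-Mori
contraction of a smooth variety?

{\bf (2) } Which of them occur, up to a smooth factor, on the base of a
contraction of a Fano manifold?

{\bf (3) } Which admissible cones, together with their lattices, are the
effective cones of Fano manifolds?

For the first two questions, we show that all toric singularities occur
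(Theorems \ref{local} and \ref{global}). So the base of a Fano-Mori contraction
of a smooth variety can be a surface with any given cyclic quotient singularity.
We do not know whether every singularity of klt type occurs, even for surfaces,
so these two questions are answered here only in the toric case.

The third question has a complete answer, namely, that there is no restriction
at all.

\medskip

{\bf Main Theorem }{\it Let $\Lambda$ be a lattice of rank $\rho\ge 1$, and let
$\sigma\subset\Lambda\otimes\R$ be an admissible cone. Let
$\tau_1,\ldots,\tau_m$ be admissible cones contained in $\sigma$, and let $a$ be
a positive integer. Then there exist a Fano manifold $X$ and an isomorphism
$\Pic(X)\cong\Lambda$ with the following properties.

(i) A class in $\Lambda$ is effective if and only if it lies in $\sigma$, and
then its complete linear system has no fixed component. In particular
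$$\Eff(X)=\Mov(X)=\sigma .$$

(ii) Each $\tau_i$ is a union of Mori chambers of $X$.

(iii) Every curve in $X$ has anticanonical degree at least $a$.}

\medskip

Thus a cone is the effective cone of a Fano manifold if and only if it is
admissible, and the same holds for movable cones. By (ii), the Mori chamber
decomposition can moreover be made to refine any given rational polyhedral
subdivision of the cone.

\medskip

{\bf Sketch of the proof } A single construction underlies all the results. Let
$V$ be a smooth variety with a $\C^*$-action, and let $t_1,\ldots,t_c$ be
functions on $V$ of positive weights. Inside the bundle with fiber $V$ over
$\P^N$, we impose the equations $t_j=h_j(x)$, where the $h_j$ are general forms.
These equations remove the non-compactness of $V$ in the directions of the $t_j$.
They lower the anticanonical class only by a multiple of the hyperplane class
of $\P^N$, and this multiple does not depend on $N$.

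For the Main Theorem we take $V$ to be a sum of negative line bundles over a
projective manifold $Y$. The outcome is a submanifold of $Y\times\P^N$, whose
Picard group is generated by $\Pic(Y)$ and the hyperplane class $H$. Its Cox ring
can be computed by flat base change, and has new generators in prescribed degrees
$dH-B$, with $B$ globally generated on $Y$. A lemma on cones shows that any
admissible cone can be built in $\rho$ such steps, along a flag of faces.

For the first two questions we start from a toric resolution, and repeat its Cox
coordinates until the anticanonical class is ample. This enlarges the base. The
equations $t_j=h_j(x)$ then cut the base back to the given singularity.

\medskip

In each fixed dimension, Fano manifolds form finitely many families, so the
dimension of $X$ in the Main Theorem has to depend on the cone. The toric
examples do not suffice. For instance, Kleinschmidt's classification [Kl] shows
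that the effective cone of a smooth projective toric variety of Picard number $2$
is generated by a basis of the lattice. Among earlier calculations, the nearest
to ours that we know is Ottem's determination [O] of the Cox rings and cones of
hypersurfaces in products of projective spaces.

On the first question, the earlier results for smooth $X$ restrict the base under
extra hypotheses. If $f$ is elementary, or quasi elementary, and of fiber type,
then $Z$ is factorial and canonical. If $Z$ is a surface, and $f$ is elementary
or equidimensional, then $Z$ is smooth. (See Andreatta-Wi\'sniewski [A-W], (1.3)
and (1.4), and Casagrande [Ca], Lemma 3.10.) Birkar [B] has shown that the log
discrepancies of a ${\mathbb Q}$-Gorenstein base are bounded below in terms of
the relative dimension and the singularities of $X$. For toric morphisms, where
$X$ is allowed to be singular, such bounds are studied in [A-B] and [Ch].
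Example \ref{veronese} shows that Birkar's bound must tend to zero as the relative
dimension grows, even when $X$ is smooth and $Z$ is a surface.

Two of our devices are known in other contexts. Pulling back a cone, or a
resolution of it, by general forms is the method of Corti and Reid [C-R] and of
the orbital degeneracy loci of [B-F-M-T]. Repetition of Cox coordinates is the
simplicial wedge construction (see [B-B-C-G]), and Haase and Melnikov [H-M] used
wedges to realize every lattice polytope as a face of a reflexive one. The idea
of gaining the Fano property by adding variables also appears in [K-K-L-L].

Section 2 contains the basic construction, and Section 3 applies it to toric
singularities. In Section 4 we compute the Picard group and the Cox ring for one
step of the tower, and in Section 5 we assemble the tower and prove the Main
Theorem. Some explicit cases are worked out in Section 6. The results that we
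quote are stated in the Appendix (Section 7).

\section{Twisting by general forms}

\head{The scheme $V(h)$}

Let $G=(\C^*)^r$. We will only need $r=1$ and $r=2$. For $N\ge 1$, put
$$U=(\A^{N+1}-\{0\})^r,\qquad P=U/G=(\P^N)^r .$$
Let $G$ act on a separated scheme $V$ of finite type. A function $t$ on $V$ has
{\bf weight} $d\in\Z^r$ if $t(gv)=g^d\,t(v)$. The quotient $V_P=(V\times U)/G$ is a
bundle over $P$ with fiber $V$. It is trivial over each {\bf standard chart} of
$P$, by which we mean an open set on which one chosen coordinate of each factor is
non-zero, and is normalized to be $1$. A $G$-linearized line bundle $L$ on $V$
descends to a line bundle $L_P$ on $V_P$. The sections of $L$ over $V\times U$ of
weight $d$ are the sections of $L_P\otimes\O_P(d)$ over $V_P$.

Let $t_1,\ldots,t_c$ be regular functions on $V$, whose weights
$d_1,\ldots,d_c\in\Z^r$ are non-zero and have non-negative entries. Let
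$h=(h_1,\ldots,h_c)$, where $h_j$ is a form on $P$ of multidegree $d_j$. Then
$t_j-h_j$ is a section of $\O_P(d_j)$ over $V_P$, and we define
$$V(h)=\{\,t_1=h_1,\ \ldots,\ t_c=h_c\,\}\subset V_P .$$
Over a standard chart $\A^{rN}$, this is the fiber product of $t:V\to\A^c$ and
$h:\A^{rN}\to\A^c$.

\begin{lemma}\label{smooth}
Let $V$ be a smooth variety, and let $h$ be general. Then $X=V(h)$ is smooth of
pure codimension $c$ in $V_P$ (or is empty), and $-K_X$ is the restriction of
$$(-K_V)_P+\O_P(N+1,\ldots,N+1)-\sum_j\O_P(d_j).$$
\end{lemma}

\proof Let ${\cal H}$ be the vector space of all tuples $h$. Each $\O_P(d_j)$ is
globally generated, so the pairs $(p,h)$ with $p\in V(h)$ form an affine
subbundle of codimension $c$ in the trivial bundle $V_P\times{\cal H}$ over $V_P$.
This subbundle is smooth, and generic smoothness of its projection to ${\cal H}$
gives the first assertion. The relative canonical bundle of $V_P\to P$ is
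$(K_V)_P$, so the second assertion is the adjunction formula. \qed

\head{Ampleness of the anticanonical class}

\begin{lemma}\label{ample}
Let $V$ be a smooth variety with $-K_V$ ample. Let $V\to Z$ be a $G$-invariant
morphism to an affine variety, such that the morphism $V\to Z\times\A^c$ given by
it and by $t$ is proper. Then for all large $N$ and general $h$, the scheme
$X=V(h)$ is projective over $Z$, and $-K_X$ is ample.
\end{lemma}

\proof Over a standard chart, $X\to Z\times P$ is a base change of
$V\to Z\times\A^c$. Hence it is proper.

Choose $m\ge1$ such that $L=-mK_V$ is very ample. Choose sections
$s_0,\ldots,s_l$ of $L$, of weights $w_0,\ldots,w_l\in\Z^r$, which define an
immersion $V\to\P^l$. Let $e$ be an integer greater than all the entries of all
the $w_i$. None of these choices involves $N$.

The line bundle $A=L_P\otimes\O_P(e,\ldots,e)$ on $V_P$ is generated by the
products of the $s_i$ with the monomials of multidegree $(e,\ldots,e)-w_i$. The
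resulting morphism $V_P\to\P^{l'}$ is injective on each fiber of $V_P\to P$.
Therefore the morphism
$$X\to\P^{l'}\times Z\times P$$
is injective. It is also proper, hence finite. By Lemma \ref{smooth}, we have
$-mK_X=A+\O_P(n_1,\ldots,n_r)$, where
$$n_i=m\Big(N+1-\sum_j (d_j)_i\Big)-e .$$
For large $N$ all the $n_i$ are positive. Then $-mK_X$ is the pullback of an ample
bundle by a finite morphism. \qed

\head{Connectedness}

For the rest of this section, $r=1$. The next lemma holds for every $h$, general
or not.

\begin{lemma}\label{connected}
Let $B=\bigoplus_{d\ge0}B_d$ be a finitely generated graded algebra with $B_0=\C$,
and let $C=\Spec B$. Suppose that the only common zero of $t_1,\ldots,t_c$ on $C$
is the vertex. If $N>c$, then $C(h)$ is non-empty and connected.
\end{lemma}

\proof Let $x_0,\ldots,x_N$ be the coordinates of $\P^N$. The elements $t_j-h_j$
have no common zero on the locus $x=0$ of $\Proj B[x]$. Hence $C(h)$ is their zero
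set in $\Proj B[x]$. Suitable powers of these elements are sections of one very
ample line bundle, so as a set, $C(h)$ is a linear section of codimension at most
$c$.

Each irreducible component of $\Proj B[x]$ has the form
$\Proj (B/{\mathfrak p})[x]$ for a minimal prime $\mathfrak p$ of $B$. It contains
$\P^N=\Proj\C[x]$, and so has dimension greater than $c$. By Theorem \ref{FH}, it
meets $C(h)$ in a connected set. All these connected sets contain the non-empty
set $\{h=0\}\subset\P^N$. Hence their union is connected. \qed

\rem\label{stein}
Let $X$ be smooth, and let $g:X\to Y$ be proper and surjective with connected
fibers, with $Y$ connected. Then $X$ is connected, and so is a variety. In the
Stein factorization $X\to Y'\to Y$, the variety $Y'$ is normal, and $Y'\to Y$ is
finite and bijective. As the characteristic is zero, Zariski's main theorem shows
that $Y'\to Y$ is an isomorphism over the normal locus of $Y$.

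\begin{proposition}\label{descent}
Let $V$ be a smooth variety with a $\C^*$-action, with $-K_V$ ample. Suppose that
$R=\Gamma(V,\O_V)$ is finitely generated and has no negative weights, and that
$V\to\Spec R$ is proper. Let $t_1,\ldots,t_c\in R$ be homogeneous of positive
weights, such that $R$ is finite over $R_0[t_1,\ldots,t_c]$. Then for all large $N$
and general $h$, the scheme $V(h)$ is a smooth variety, and $V(h)\to\Spec R_0$ is a
Fano-Mori contraction.
\end{proposition}

\proof Put $Z'=\Spec R$ and $Z=\Spec R_0$. Both are normal. By Lemmas \ref{smooth}
and \ref{ample}, $V(h)$ is smooth and projective over $Z$, with ample anticanonical
class. By Remark \ref{stein}, it remains to see that its fibers over $Z$ are
non-empty and connected.

The morphism $V\to Z'$ is proper and surjective with connected fibers, because
$R=\Gamma(V,\O_V)$. The same then holds for $V(h)\to Z'(h)$, which is locally a
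base change of it. The fiber of $Z'(h)\to Z$ over a point $z$ is $C(h)$, where $C$
is the fiber of $Z'\to Z$ over $z$. The $t_j$ have finitely many common zeros on the
cone $C$, so the vertex is the only one. For $N>c$, Lemma \ref{connected}
finishes the proof. \qed

\section{Toric singularities on the base}

\head{Repetition of Cox coordinates}

Let $Z$ be a normal affine toric variety with a torus-fixed point $0$, and let $M$
be its character lattice. Choose a projective toric resolution
$\widetilde Z\to Z$ (Theorem \ref{toric}). Let $u_1,\ldots,u_n$ be the primitive
vectors on the rays of its fan, and let $D_1,\ldots,D_n\in\Pic(\widetilde Z)$ be the
classes of the corresponding divisors. We have the exact sequence of lattices
$$0\to M\to\Z^n\to\Pic(\widetilde Z)\to0,$$
where the first map sends $u$ to $(\langle u,u_i\rangle)_i$. Let $T$ be the torus
whose character group is $\Pic(\widetilde Z)$.

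Fix an ample class $\theta=\sum m_iD_i$. There is a $u\in M$ which is positive on
all the $u_i$. After adding a large multiple of the relation
$\sum\langle u,u_i\rangle D_i=0$, we may therefore assume that $m_i\ge2$ for all $i$.

Let $W$ be the affine space with coordinates $z_{ij}$, for $1\le i\le n$ and
$1\le j\le m_i$. Let $T$ act on $W$ so that $z_{ij}$ has weight $D_i$. We define
$$R=\C[W]^T,\qquad V=\Proj\bigoplus_{k\ge0}\C[W]_{k\theta}.$$
By the exact sequence above, the monomials of $R$ which involve only
$z_{11},\ldots,z_{n1}$ span a subring isomorphic to $\C[Z]$.

\begin{lemma}\label{wedge}
The variety $V$ is smooth and projective over $\Spec R$. We have
$\Gamma(V,\O_V)=R$, and $-K_V$ is ample.
\end{lemma}

\proof The variety $V$ is the quotient by $T$ of the $\theta$-semistable set
$W^{ss}$, and is projective over $\Spec R$ by construction. For $w\in W$, let $I$ be
the set of those $i$ for which some $z_{ij}(w)$ is non-zero. The point $w$ is
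semistable exactly when some monomial of weight $k\theta$, with $k>0$, is non-zero
at $w$. This means that $\theta\in\cone(D_i: i\in I)$.

Suppose that this holds, and write $\theta=\sum a_iD_i$ with all $a_i\ge0$, and with
$a_i=0$ for $i\notin I$. There is a $u\in M\otimes\R$ with
$\langle u,u_i\rangle+m_i=a_i$ for all $i$. By Theorem \ref{toric}, the $u_i$ with
$i\notin I$ lie in one cone of the fan, so they form a part of a lattice basis.
Hence the projection of $M$ to the coordinates $i\notin I$ of $\Z^n$ is surjective.
It follows that the $D_i$ with $i\in I$ generate $\Pic(\widetilde Z)$, that is, the
stabilizer of $w$ is trivial.

Thus $W^{ss}\to V$ is a principal $T$-bundle, and $V$ is smooth. The character
$\theta$ descends to an ample line bundle on $V$. The bundle $-K_V$ corresponds to the
sum of the weights of the coordinates, which is $\sum m_iD_i=\theta$. Finally, an
unstable point has $I\ne\{1,\ldots,n\}$. As all $m_i\ge2$, the unstable set has
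codimension at least $2$, and so $\Gamma(V,\O_V)=\C[W]^T$. \qed

\head{The local statement}

\begin{theorem}\label{local}
Every normal affine toric variety is the base of a Fano-Mori contraction of a
smooth variety.
\end{theorem}

\proof Such a variety is the product of a torus with a toric variety $Z$ having a
fixed point, so it is enough to treat $Z$. Let $\C^*$ act on $W$, with weight $0$ on
each $z_{i1}$ and weight $1$ on the other coordinates. This action descends to $V$.
The ring $R$ has no negative weights, and $R_0=\C[Z]$. By Lemma \ref{wedge}, we can
apply Proposition \ref{descent}, taking the $t_j$ to be homogeneous generators of
$R$ over $R_0$ of positive weights. \qed

\head{The global statement}

\begin{theorem}\label{global}
For every toric singularity $(Z,0)$, there exist a Fano manifold $X$, a contraction
$X\to Y'$, and a point of $Y'$ at which the analytic germ of $Y'$ is isomorphic to
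$(Z,0)\times(\C^k,0)$ for some $k$.
\end{theorem}

\proof This time let $G=(\C^*)^2$ act on $W$, and hence on $V$, with weight $(1,0)$
on each $z_{i1}$ and weight $(0,1)$ on the other coordinates. Choose non-constant
monomials $t_1,\ldots,t_c$ which generate $R$. Number them so that $t_1,\ldots,t_b$
are those which involve only the $z_{i1}$. These generate $\C[Z]$, and embed $Z$ in
$\A^b$ with its fixed point at the origin.

The morphism $t:V\to\A^c$ is proper. Take $N>c$ large, and $h$ general. By Lemma
\ref{smooth}, and by Lemma \ref{ample} applied over a point, $X=V(h)$ is smooth and
projective, with $-K_X$ ample.

Write $y$ and $x$ for the coordinates of the two factors of $P=\P^N\times\P^N$. The
forms $h_1,\ldots,h_b$ depend on $y$ alone. They define a closed subscheme
$Y=Z(h_1,\ldots,h_b)$ of the first factor, which is connected by Lemma
\ref{connected}. The first projection gives morphisms
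$$X\to(\Spec R)(h)\to Y.$$
As in the proof of Proposition \ref{descent}, the first of these is proper and
surjective with connected fibers. Consider a point of $Y$, represented by a vector
$y$. Let $C$ be the fiber of $\Spec R\to Z$ over $(h_1(y),\ldots,h_b(y))$, graded by
the second weight. The fiber of $(\Spec R)(h)$ over our point is
$$C\big(h_{b+1}(y,\cdot),\ldots,h_c(y,\cdot)\big),$$
which is non-empty and connected by Lemma \ref{connected}. So Remark \ref{stein}
applies to $X\to Y$. In particular, $X$ is a Fano manifold. Let $X\to Y'\to Y$ be the
Stein factorization.

Choose a point $y\in\P^N$ at which $h_1,\ldots,h_b$ all vanish, and a standard chart
$\A^N$ containing it. In this chart, $Y$ is the inverse image of $Z$ under
$(h_1,\ldots,h_b):\A^N\to\A^b$. By Bertini's theorem this map is a submersion at $y$.
Hence the germ $(Y,y)$ is isomorphic to $(Z,0)\times(\C^{N-b},0)$. This germ is
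normal, so $Y'\to Y$ is an isomorphism near $y$. \qed

\section{Adjoining effective classes}

Let $Y$ be a smooth projective variety whose Picard group is a lattice. Fix line
bundles which represent a basis, and represent every class by the corresponding
tensor product. The {\bf Cox ring} of $Y$ is
$$\Cox(Y)=\bigoplus_{L\in\Pic(Y)}H^0(Y,L).$$

Let $n,q\ge1$. Suppose that for each $s=1,\ldots,n$ we are given an integer $d_s\ge1$,
a class $B_s\in\Pic(Y)$, and sections $\mu_{s1},\ldots,\mu_{sq}$ of $B_s$ without a
common zero. Let $V\to Y$ be the total space of the sum of the line bundles $-B_s$.
On $V$, the pullback of $-B_s$ has a tautological section $z_s$. Let $\C^*$ act along
the fibers of $V$, so that $z_s$ has weight $d_s$. Then
$$t_{sj}=z_s\,\mu_{sj}$$
is a function on $V$ of weight $d_s$. These $c=nq$ functions embed $V$ as a vector
subbundle of $Y\times\A^c$. Therefore, for forms $h_{sj}$ of degree $d_s$, the scheme
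$V(h)$ is a closed subscheme of $Y\times\P^N$. Its points are the $(y,x)$ such that,
for each $s$, the vector $(h_{sj}(x))_j$ is a multiple of the vector
$(\mu_{sj}(y))_j$. Let $H$ denote the hyperplane class of $\P^N$.

\begin{proposition}\label{step}
Let $N\ge c+3$, let $h$ be general, and let $X=V(h)$.

(i) The scheme $X$ is a smooth projective variety, and
$$-K_X=-K_Y-\sum_sB_s+\Big(N+1-(q-1)\sum_sd_s\Big)H .$$

(ii) We have $\Pic(X)=\Pic(Y)\oplus\Z H$.

(iii) We have
$$\Cox(X)=\frac{\Cox(Y)[z_1,\ldots,z_n,x_0,\ldots,x_N]}
{(\,z_s\mu_{sj}-h_{sj}(x)\,)_{s,j}},$$
where $x_i$ has degree $H$ and $z_s$ has degree $d_sH-B_s$. This ring is flat over
$\Cox(Y)[z_1,\ldots,z_n]$.

(iv) The map $h:\A^{N+1}\to\A^c$ is surjective.
\end{proposition}

\proof By Bertini's theorem, $F=\{h=0\}\subset\P^N$ is smooth of codimension $c$.
So the $h_{sj}$ form a homogeneous regular sequence, and $\C[x]$ is a free module over
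the polynomial ring $\C[t]$, where $t_{sj}$ acts as $h_{sj}$. In particular $h$ is
faithfully flat, which gives (iv).

{\bf The fibers of $X\to Y$ } The fiber $X_y\subset\P^N$ is defined by $c-n$
independent homogeneous linear combinations of the $h_{sj}$. Hence it contains $F$,
and is smooth of dimension $N-c+n$ along $F$. Also, $F$ is cut out in $X_y$ by $n$
further forms, so it meets every closed subset of $X_y$ of dimension at least $n$. It
follows that every component of $X_y$ has dimension $N-c+n$, and that the singular
locus of $X_y$ has dimension less than $n$. Thus $X_y$ is a complete intersection of
dimension at least $3$, which is regular in codimension $1$. It is therefore normal and
connected, hence integral.

{\bf Proof of (i) } By Lemma \ref{smooth}, $X$ is smooth. It is connected, as $Y$ and
the fibers $X_y$ are connected. The variety $V_P$ is the total space of the sum of the
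line bundles $d_sH-B_s$ over $Y\times\P^N$. Hence
$$-K_{V_P}=-K_Y+(N+1)H+\sum_s(d_sH-B_s).$$
Subtracting the classes of the equations, whose sum is $q\sum_sd_sH$, we get the
formula for $-K_X$.

{\bf Proof of (ii) } The morphism $\pi:X\to Y$ is flat, being an equidimensional
morphism of smooth varieties. As its fibers are integral, $\pi_*\O_X=\O_Y$, and every
prime divisor of $X$ which does not dominate $Y$ is the pullback of a prime divisor of
$Y$. By Theorem \ref{GL}, the Picard group of the generic fiber is $\Z H$. These facts
give (ii).

{\bf Proof of (iii) } Let $\overline X=V\times_{\A^c}\A^{N+1}$, and let
$\widehat X\subset\overline X$ be the open set $x\ne0$, so that $X=\widehat X/\C^*$. By
(ii), we have
$$\Cox(X)=\bigoplus_{L\in\Pic(Y)}H^0(\widehat X,L).$$
As $h$ is flat, $\overline X$ has pure dimension $\dim V+N+1-c$. It is defined by $c$
equations in the smooth variety $V\times\A^{N+1}$, so it is Cohen-Macaulay. The
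complement of $\widehat X$ has dimension at most $\dim V$, hence codimension at least
$2$. Therefore $H^0(\widehat X,L)=H^0(\overline X,L)$. By flat base change,
$$H^0(\overline X,L)=H^0(V,L)\otimes_{\C[t]}\C[x].$$
Finally, the sum of the $H^0(V,L)$ over all $L$ is the polynomial ring
$\Cox(Y)[z_1,\ldots,z_n]$. Hence
$$\Cox(X)=\Cox(Y)[z_1,\ldots,z_n]\otimes_{\C[t]}\C[x],$$
which gives both the presentation and the flatness. \qed

\section{Proof of the Main Theorem}

\head{A basis adapted to the cone}

\begin{lemma}\label{basis}
Let $\sigma\subset\Lambda\otimes\R$ be admissible, and let $(v_s)_{s\in S}$ be a finite
family of non-zero vectors in $\sigma\cap\Lambda$. Then $\Lambda$ has a basis
$H_1,\ldots,H_\rho$, contained in $\sigma$, such that each $v_s$ has the form
$$v_s=d_sH_k-\sum_{i<k}b_{si}H_i$$
for some $k=k(s)$, with integers $d_s\ge1$ and $b_{si}\ge0$.
\end{lemma}

\proof Choose faces $0=\sigma_0\subset\sigma_1\subset\cdots\subset\sigma_\rho=\sigma$
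with $\dim\sigma_k=k$. Let $\Lambda_k$ be the set of lattice points in the linear span
of $\sigma_k$, and let $k(s)$ be the least $k$ with $v_s\in\sigma_k$. We choose the $H_k$
in turn, so that $H_1,\ldots,H_k$ is a basis of $\Lambda_k$ contained in $\sigma_k$.

Let $\lambda:\Lambda_k\to\Z$ be the surjection which has kernel $\Lambda_{k-1}$ and is
non-negative on $\sigma_k$. Choose $H'\in\Lambda_k$ with $\lambda(H')=1$. The vector
$A=H_1+\cdots+H_{k-1}$ lies in the relative interior of the facet $\sigma_{k-1}$. Hence
the linear forms which define the other facets of $\sigma_k$ are positive on $A$. So for
all large integers $l$, the vector $H_k=H'+lA$ lies in $\sigma_k$. It extends
$H_1,\ldots,H_{k-1}$ to a basis of $\Lambda_k$.

If $k(s)=k$, put $d_s=\lambda(v_s)\ge1$. Then
$$d_sH_k-v_s=(d_sH'-v_s)+l\,d_sA$$
lies in $\Lambda_{k-1}$, and all its coordinates in the basis $H_1,\ldots,H_{k-1}$ are
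non-negative when $l$ is large. As $S$ is finite, one value of $l$ serves for all
such $s$. \qed

\head{Construction of the tower}

The monoid $\sigma\cap\Lambda$ is finitely generated, by Gordan's lemma. Choose a finite
family $(v_s)_{s\in S}$ of non-zero vectors in this monoid, such that the following two
conditions hold.

(a) Each member of some generating set of $\sigma\cap\Lambda$ occurs at least twice in
the family.

(b) Each of the cones $\tau_i$ is generated by a subfamily.

Apply Lemma \ref{basis}. Let $S_k=\{s: k(s)=k\}$, which is non-empty because the $v_s$
lying in $\sigma_k$ generate $\sigma_k$. Put $b_{si}=0$ for $i\ge k(s)$. Now choose
integers $N_1,\ldots,N_\rho$, one after the other, as follows. Given
$N_1,\ldots,N_{k-1}$, put $q_k=\prod_{i<k}(N_i+1)$, and take $N_k$ so large that
$N_k\ge q_k|S_k|+3$ and
$$a_k:=N_k+1-(q_k-1)\sum_{s\in S_k}d_s-\sum_{s\in S}b_{sk}\ \ge\ a .$$
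Let $x_k=(x_{k0},\ldots,x_{kN_k})$ be the coordinates on $\P^{N_k}$. For $s\in S_k$, and
for each of the $q_k$ tuples $J=(j_1,\ldots,j_{k-1})$ with $0\le j_i\le N_i$, put
$$\mu_{sJ}=\prod_{i<k}x_{ij_i}^{\,b_{si}} .$$
For a fixed $s$, these monomials have no common zero on
$\P^{N_1}\times\cdots\times\P^{N_{k-1}}$.

Let $X_0$ be a point. Suppose that we have constructed a smooth projective variety
$X_{k-1}\subset\P^{N_1}\times\cdots\times\P^{N_{k-1}}$, whose Picard group is freely
generated by the hyperplane classes. We identify these classes with
$H_1,\ldots,H_{k-1}$. Apply Proposition \ref{step} to $Y=X_{k-1}$, with $N=N_k$, and with
the data $d_s$, $B_s=\sum_ib_{si}H_i$ and $\mu_{sJ}$ for $s\in S_k$. This gives general
forms $h_{sJ}(x_k)$, and a smooth projective variety
$X_k\subset X_{k-1}\times\P^{N_k}$ whose Picard group is again freely generated by the
hyperplane classes.

We take $X=X_\rho$. By Proposition \ref{step}, applied $\rho$ times, we have
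$\Pic(X)=\Lambda$, and
\begin{eqnarray}
-K_X&=&a_1H_1+\cdots+a_\rho H_\rho,\label{K}\\
\Cox(X)&=&\frac{\C[\,x_{kj},\,z_s\,]}{(\,z_s\,\mu_{sJ}-h_{sJ}(x_{k(s)})\,)_{s,J}}.
\label{R}
\end{eqnarray}
Here $x_{kj}$ has degree $H_k$, and $z_s$ has degree $d_sH_{k(s)}-B_s=v_s$. Moreover,
$\Cox(X)$ is flat over the polynomial ring $\C[z_s:s\in S]$.

As $X$ is embedded in $\P^{N_1}\times\cdots\times\P^{N_\rho}$ and all $a_k\ge a$, the
equation (\ref{K}) shows that $X$ is a Fano manifold, and that (iii) holds.

\head{The effective and movable cones}

By (\ref{R}), the degree of a non-zero homogeneous element of $\Cox(X)$ is a sum of
vectors $H_k$ and $v_s$. Hence every effective class lies in $\sigma$.

Conversely, let $v$ belong to the generating set in (a), so that $v=v_s=v_{s'}$ with
$s\ne s'$. By flatness, $z_s$ and $z_{s'}$ are non-zero, and $z_{s'}$ is not a zero
divisor modulo $z_s$. Suppose that both vanished on a prime divisor of $X$, defined by
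$g\in\Cox(X)$. Write $z_s=gp$ and $z_{s'}=gp'$. Then $z_{s'}p=z_sp'$, so $p$ is a multiple
of $z_s$. This makes $g$ a unit, which is absurd.

Hence for every prime divisor $D$ and every generator $v$, some section of class $v$ does
not vanish identically on $D$. By taking products, we get the same for every class in
$\sigma\cap\Lambda$. This proves (i).

\head{The Mori chambers}

For a point $p\in\Spec\Cox(X)$, the {\bf orbit cone} $\omega_p$ is the cone generated by
the degrees of those generators $x_{kj}$ and $z_s$ which are non-zero at $p$.

\begin{lemma}\label{orbit}
For every $I\subset S$, the cone $\tau=\cone(v_s:s\in I)$ is an orbit cone.
\end{lemma}

\proof Put $z_s=1$ for $s\in I$, and $z_s=0$ for $s\notin I$. We choose the vectors
$x_1,\ldots,x_\rho$ in turn, so that the equations in (\ref{R}) hold, and so that $x_k$ is
non-zero only if $H_k\in\tau$.

Once $x_1,\ldots,x_{k-1}$ are chosen, the numbers $z_s\mu_{sJ}$ with $s\in S_k$ are
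determined. If all of them are zero, take $x_k=0$. Otherwise, use Proposition
\ref{step}(iv) to choose an $x_k$ with $h_{sJ}(x_k)=z_s\mu_{sJ}$ for all $s\in S_k$ and all
$J$. In this case some $z_s\mu_{sJ}$ is non-zero. Then $s\in I$, and $x_i\ne0$ whenever
$b_{si}>0$. Hence $d_sH_k=v_s+\sum_ib_{si}H_i$ lies in $\tau$, as required.

The point $p$ so obtained has $\omega_p=\tau$. \qed

By condition (b) and the lemma, each $\tau_i$ is an orbit cone. By Theorem \ref{GIT}, a
Mori chamber whose interior meets $\tau_i$ is contained in $\tau_i$. The interiors of the
finitely many chambers together form a dense open subset of $\sigma$, and $\tau_i$ has
full dimension. So $\tau_i$ is the union of the chambers contained in it. This proves
(ii), and with it the Main Theorem. \qed

\rem
The proof gives no freedom in the choice of the nef cone, which always contains the basis
$H_1,\ldots,H_\rho$. We do not know which admissible cones are nef cones of Fano manifolds.

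\section{Sample calculations}

\example {\bf Picard number $2$ }
An admissible cone in $\R^2$ which is not generated by a basis of $\Z^2$ is isomorphic to
the cone generated by $(1,0)$ and $(-b,d)$, for some coprime integers $1\le b<d$. To
realize it as an effective cone, one new generator is enough. In Proposition \ref{step},
take $Y=\P^b$ with coordinates $y_0,\ldots,y_b$ and hyperplane class $H_1$. Take $n=1$,
$B_1=bH_1$, $d_1=d$, and the $b+1$ sections $y_j^{\,b}$. For $N\ge b+4$ we get the smooth
$N$-fold
$$X=\left\{\ \mbox{rank}\left(\begin{array}{ccc}
y_0^{\,b}&\cdots&y_b^{\,b}\\ h_0(x)&\cdots&h_b(x)\end{array}\right)\le1\ \right\}
\subset\P^b\times\P^N,$$
where the $h_j$ are general forms of degree $d$. Its Picard group has the basis $H_1,H$,
and
$$-K_X=H_1+(N+1-bd)H,\qquad \Eff(X)=\cone(H_1,\ dH-bH_1).$$
So the given cone occurs on a Fano manifold of dimension $\max(bd,\,b+4)$. When $b=1$, this
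is the total space of a pencil of hypersurfaces of degree $d$.

\example\label{veronese} {\bf The cone over a rational normal curve }
Let $n\ge2$, and let $Z=\C^2/\mu_n$, where the $n$-th roots of unity act by scalars. Let $V$
be the total space of $\O(-n)$ over $\P^n$. Denote the coordinates of $\P^n$ by
$z_1,z_2,y_1,\ldots,y_{n-1}$, and the fiber coordinate by $e$. The class $-K_V=\O(1)$ is
ample. Give the $y_j$ weight $1$, and the other coordinates weight $0$. Then
$R_0=\C[Z]$, and the functions $t_j=ey_j^{\,n}$ satisfy the hypothesis of Proposition
\ref{descent}. The variety $X=V(h)$ is defined by
$$e\,y_j^{\,n}=h_j(x_0,\ldots,x_N),\qquad 1\le j\le n-1.$$
It has dimension $N+2$. Let $A$ be the class of the $y_j$. Then the $z_i$ have class $A-H$,
and $e$ has class $n(H-A)$, so
\begin{eqnarray*}
-K_X&=&2(A-H)+(n-1)A+n(H-A)+(N+1)H-n(n-1)H\\
&=&A+\big(N-(n-1)^2\big)H .
\end{eqnarray*}
The sections $y_j$ and $z_ix_k$ generate $A$, and the morphism they define is injective on
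the fibers of $X\to Z\times\P^N$. Hence $-K_X$ is ample for $N=(n-1)^2+1$. As this $N$
exceeds $c=n-1$, the fibers of $X\to Z$ are connected.

The exceptional curve of the minimal resolution of $Z$ has log discrepancy $2/n$. So this
value occurs on the base of a Fano-Mori contraction of a smooth variety, in relative
dimension $(n-1)^2+1$. For $n=2$ we get a smooth fourfold, fibered in quadric surfaces over
an ordinary double point. For $n=3$ we get a smooth sevenfold, whose base is a surface with
a non-canonical singularity. In each case the divisor $e=0$ maps to the vertex of $Z$, in
agreement with the results of [A-W] and [Ca] recalled in the Introduction.

\section{Appendix : Material from the literature}

\head{Connectedness and Picard groups}

\begin{theorem}\label{FH}
{\rm ([L], Theorem 3.3.3) } The intersection of an irreducible projective variety of
dimension greater than $c$ with any linear subspace of codimension at most $c$ is connected.
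\end{theorem}

\begin{theorem}\label{GL}
{\rm ([G], Expos\'e XII, Corollaire 3.7) } The Picard group of a complete intersection of
dimension at least $3$ in a projective space over a field is freely generated by $\O(1)$.
\end{theorem}

\head{Toric resolutions}

\begin{theorem}\label{toric}
{\rm ([C-L-S], Theorem 11.1.9 and Sections 7.1, 7.2) } A normal affine toric variety $Z$
with a fixed point has a projective toric resolution $\widetilde Z\to Z$. If $\sum m_iD_i$
is ample on $\widetilde Z$, then the fan of $\widetilde Z$ is the normal fan of the
polyhedron
$$\{\,u\in M\otimes\R\ :\ \langle u,u_i\rangle\ge-m_i\mbox{ for all }i\,\}.$$
In particular, for any point $u$ of this polyhedron, the $u_i$ with
$\langle u,u_i\rangle=-m_i$ lie in one cone of the fan.
\end{theorem}

\head{Chambers and orbit cones}

Hu and Keel [H-K] identify the Mori chambers with the chambers of geometric invariant theory
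for the torus action on the spectrum of the Cox ring. Berchtold and Hausen [B-H] describe
the latter by orbit cones. Together these give the following statement, for which see also
[A-D-H-L], Sections 3.1.2 and 3.3.4.

\begin{theorem}\label{GIT}
Let $X$ be a smooth projective variety, whose Picard group is a lattice and whose Cox ring
is finitely generated. Then the closed Mori chambers are finitely many cones of full
dimension, which cover $\Eff(X)$. If $w$ lies in the interior of a chamber, then this chamber
is the intersection of all the orbit cones $\omega_p$, $p\in\Spec\Cox(X)$, which contain $w$.
\end{theorem}

\section*{References} \addcontentsline{toc}{section}{References}

[A] Ambro, F. : The moduli b-divisor of an lc-trivial fibration. Compositio Math.
{\bf 141} (2005) 385-403.

[A-B] Alexeev, V. and Borisov, A. : On the log discrepancies in toric Mori contractions.
Proc. Amer. Math. Soc. {\bf 142} (2014) 3687-3694.

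[A-D-H-L] Arzhantsev, I., Derenthal, U., Hausen, J. and Laface, A. : {\sl Cox Rings}.
Cambridge University Press, 2015.

[A-W] Andreatta, M. and Wi\'sniewski, J.A. : A view on contractions of higher dimensional
varieties. In {\sl Algebraic Geometry, Santa Cruz 1995}, Proc. Sympos. Pure Math. {\bf 62},
Part 1 (1997) 153-183.

[B] Birkar, C. : Singularities on Fano fibrations and beyond. arXiv:2305.18770.

[B-B-C-G] Bahri, A., Bendersky, M., Cohen, F.R. and Gitler, S. : Operations on polyhedral
products and a new topological construction of infinite families of toric manifolds.
Homology Homotopy Appl. {\bf 17} (2015) 137-160.

[B-C-H-M] Birkar, C., Cascini, P., Hacon, C.D. and McKernan, J. : Existence of minimal
models for varieties of log general type. J. Amer. Math. Soc. {\bf 23} (2010) 405-468.

[B-F-M-T] Benedetti, V., Filippini, S.A., Manivel, L. and Tanturri, F. : Orbital degeneracy
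loci and applications. Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) {\bf 21} (2020) 169-206.

[B-H] Berchtold, F. and Hausen, J. : GIT equivalence beyond the ample cone. Michigan Math. J.
{\bf 54} (2006) 483-515.

[Ca] Casagrande, C. : Quasi elementary contractions of Fano manifolds. Compositio Math.
{\bf 144} (2008) 1429-1460.

[Ch] Chen, B. : Effective bound for singularities on toric fibrations. arXiv:2311.00985.

[C-L-S] Cox, D., Little, J. and Schenck, H. : {\sl Toric Varieties}. Amer. Math. Soc., 2011.

[C-R] Corti, A. and Reid, M. : Weighted Grassmannians. In {\sl Algebraic Geometry, a Volume
in Memory of Paolo Francia}, de Gruyter (2002) 141-163.

[F] Fujino, O. : Applications of Kawamata's positivity theorem. Proc. Japan Acad. Ser. A
{\bf 75} (1999) 75-79.

[G] Grothendieck, A. : {\sl Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de
Lefschetz locaux et globaux (SGA 2)}. North-Holland, 1968.

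[H-K] Hu, Y. and Keel, S. : Mori dream spaces and GIT. Michigan Math. J. {\bf 48} (2000)
331-348.

[H-M] Haase, C. and Melnikov, I.V. : The reflexive dimension of a lattice polytope.
Ann. Comb. {\bf 10} (2006) 211-217.

[K-K-L-L] Kiem, Y.-H., Kim, I.-K., Lee, H. and Lee, K.-S. : All complete intersection
varieties are Fano visitors. Adv. Math. {\bf 311} (2017) 649-661.

[Kl] Kleinschmidt, P. : A classification of toric varieties with few generators.
Aequationes Math. {\bf 35} (1988) 254-266.

[L] Lazarsfeld, R. : {\sl Positivity in Algebraic Geometry I}. Springer, 2004.

[O] Ottem, J.C. : Birational geometry of hypersurfaces in products of projective spaces.
Math. Z. {\bf 280} (2015) 135-148.

\end{document}
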